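\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lim}{Lim}
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing Viscosity Limit in One Direction]
{Vanishing Viscosity Limit in One Direction for Multidimensional
Isothermal Flow with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isothermal Euler equations in any dimension $d\ge2$,
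regularized by diffusion of mass and momentum, and let the viscosity
vanish in one direction while it stays fixed in the others. For large
initial data without symmetry, which may contain discontinuities and
vacuum, we prove that a subsequence converges strongly, globally in
time, to an entropy solution of the limit system, which admits shock
waves. In place of invariant regions we obtain uniform exponential
moment bounds on every line in the inviscid direction. These lead to the
Tartar--Murat relation for Young measures with unbounded support, which
we solve by means of Loewner's theorem. That relation gives no
information on the transverse velocity. We show that oscillations of the
transverse velocity cannot be created, by doubling the inviscid variable
and measuring distance by mass.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with an isothermal gas on the torus $\T^d$, $d\ge2$.
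Points are written $(x,y)\in\T\times\T^{d-1}$, the density is $\rho$, the
pressure is $p=\rho$, and the velocity is $U=(u,v)\in\R\times\R^{d-1}$.
Unless a subscript says otherwise, \emph{$\nabla$, $\dv$, $\Delta$ act on
$y$ only}. With $L=\e\partial_x^2+\Delta$ and $0<\e\le1$, the equations are
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x+\dv(\rho v)=L\rho,\\
(\rho u)_t+(\rho u^2+\rho)_x+\dv(\rho uv)=L(\rho u),\\
(\rho v)_t+(\rho uv)_x+\dv(\rho v\otimes v)+\nabla\rho=L(\rho v),
\end{cases}
\end{equation}
with initial data
\begin{equation}\label{ID}
(\rho,U)|_{t=0}=(\rho_0^\e,U_0^\e).
\end{equation}
The sound speed, the periods and the transverse viscosity are normalized
to one; their values play no role. System \eqref{NS} is the anisotropic
multidimensional form of the viscosity method of DiPerna \cite{Di}. It is
also a Navier--Stokes system of Brenner's two-velocity type \cite{Br,GP},
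with viscosity proportional to $\rho$ and mass velocity
$U-(\e\rho_x,\nabla\rho)/\rho$. We study the limit $\e\to0$.

In one dimension, compensated compactness \cite{Mu,Ta} gives the
vanishing viscosity limit for large bounded data. See
\cite{Di,DCL,LPT,LPS} for polytropic gases, and Huang--Wang \cite{HW} and
LeFloch--Shelukhin \cite{LS} for the isothermal gas. Chen--Perepelitsa
\cite{CP} dispensed with invariant regions and thereby reached the
Navier--Stokes equations. Their framework has been extended to other
pressure laws \cite{SS} and to spherical symmetry \cite{CP2,CW}, and
Chen--Kang--Vasseur \cite{CKV} identified the limit for small $BV$ data.
All these results concern flows that depend on one space variable.

Without symmetry, the known results concern regular solutions or a given
piecewise smooth shock, as in \cite{GMWZ}. Closest to our problem is the
work of Gao--Peng--Wu--Yao \cite{GPWY}, who justify the vanishing
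vertical viscosity limit for the three-dimensional compressible
Navier--Stokes equations by uniform regularity estimates, hence without
shocks. The weak solutions of Bresch--Jabin \cite{BJ} require nearly
isotropic viscosity. For $\e=1$, \eqref{NS} is the effective-velocity
form of a quantum Navier--Stokes system, whose large strong solutions are
studied in \cite{Ha,HMZ}.

We prove that solutions of \eqref{NS}--\eqref{ID} converge strongly,
along a subsequence and for all time, to an entropy solution of
\eqref{NS} with $\e=0$ (Theorem \ref{main}). The theorem covers all
bounded measurable data whose mass on each line $\{y=\text{const}\}$ is
bounded below. The limit system contains one-dimensional isothermal gas
dynamics, so no uniform smoothness is available. As far as we know, this
is the first global strong vanishing viscosity limit for a genuinely
multidimensional gas flow with large data and shocks. It falls short of
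the full multidimensional inviscid limit: the transverse viscosity is
retained, and the proof uses both the diffusion of mass and the
isothermal law.

Three difficulties have to be overcome.
\begin{enumerate}
\item[(a)] There are no invariant regions, and the one-dimensional
entropies acquire the source $\dv v$. We show that $v$ has Gaussian
moments, and absorb the source by letting the entropy vary in time.
\item[(b)] Only exponential entropies with small exponent are then
controlled, and the Young measure has unbounded support. These entropies,
and the idea of continuing analytically in their parameter, come from
\cite{HW}, where the Riemann invariants satisfy one-sided bounds. Here
the continuation is supplied by Loewner's theorem, because the commutator
relation identifies a Loewner matrix with a Gram matrix.
\item[(c)] Oscillations of $v$ in $x$ belong to a linearly degenerate
field, and are transported by a velocity $u$ with no derivative bound in
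$x$. In the mass variable $u$ disappears from the equation for $v$, and a
commutator argument in the spirit of \cite{DL,LBL} applies. We close the
estimate by a truncation of Yudovich type \cite{Yu}. Moment bounds for
one velocity component play a related role in \cite{CaW}.
\end{enumerate}

Section 2 collects the entropy identities and Section 3 the uniform
estimates. Sections 4 and 5 derive the commutator relation. The Young
measure is reduced in Section 6 for $(\rho,u)$ and in Section 7 for $v$.
The main theorem is stated and proved in Section 8.

\section{Entropy for the Isothermal System}

Put $\ell=\log\rho$, $m=\rho u$, $n=\rho v$, and
\[
\Gamma(f,g)=\e f_xg_x+\nabla f\cdot\nabla g,\qquad
\LL f=f_t+uf_x+v\cdot\nabla f-Lf-2\Gamma(\ell,f).
\]
We write $\Gamma(f)=\Gamma(f,f)$, summing over components for vectors.
For a smooth solution with $\rho>0$ and any smooth $f$,
\begin{gather}
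(\rho f)_t+(\rho fu)_x+\dv(\rho fv)-L(\rho f)=\rho\,\LL f,\label{cons}\\
\LL U=-\nabla_{x,y}\ell,\qquad
\LL\ell=-u_x-\dv v-\Gamma(\ell).\label{prim}
\end{gather}
The chain rule now gives three identities. First, the energy
$E=\frac12\rho|U|^2+\rho\ell$ satisfies
\begin{equation}\label{energy}
E_t+\dv_{x,y}\big((E+\rho)U\big)-LE=-\rho\big(\Gamma(U)+\Gamma(\ell)\big).
\end{equation}
Second, $A=\rho\phi(v)$ satisfies
\begin{equation}\label{phi}
A_t+(uA)_x+\dv F-LA=\rho S_\phi,\qquad F=\rho\big(\phi(v)v+D\phi(v)\big),
\end{equation}
where
\[
S_\phi=\dv\big(D\phi(v)\big)-\e D^2\phi[v_x,v_x]
-\sum_iD^2\phi[\partial_{y_i}v,\partial_{y_i}v].
\]
Third, for $|\beta|<1$ set
\[
\alpha=\frac{\beta^2}{1-\beta^2},\quad k=\frac{\beta}{1-\beta^2},\quad
g=\alpha\ell+ku,\quad \eta_\beta=\rho e^g,\quad q_\beta=(u+\beta)\eta_\beta.
\]
Then $k^2=\alpha(1+\alpha)$ and
$\beta\partial_x\eta_\beta=\eta_\beta(k\ell_x+\alpha u_x)$. Dropping the index,
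\begin{equation}\label{eta}
\eta_t+q_x-L\eta=\mathcal R:=-\dv(\eta v)-\alpha\eta\dv v
-\eta\big(\Gamma(g)+\alpha\Gamma(\ell)\big).
\end{equation}
Since $\eta\dv v=\dv(\eta v)-\eta v\cdot\nabla(\ell+g)$, Young's
inequality yields
\begin{equation}\label{etaineq}
\eta_t+q_x+(1+\alpha)\dv(\eta v)-L\eta\le\tfrac12k^2\eta|v|^2.
\end{equation}

We measure the size of a state by
\[
W_s=1+\rho^{1+s}+\rho e^{s|u|}+\rho e^{s|v|^2},\qquad s>0.
\]
Using $\rho e^{\pm\beta u}=\eta_{\pm\beta}^{1-\beta^2}$ for the second
inequality, we have
\begin{gather}
\rho\exp\big(\tfrac s3(\ell_++|u|+|v|^2)\big)\le W_s,\label{W1}\\
W_s\le C\big(1+\eta_\beta+\eta_{-\beta}+\rho e^{b|v|^2}\big)
\quad\text{if }s\le\min\{\alpha,|\beta|,b\}.\label{W2}
\end{gather}

\begin{definition}\label{def}
A measurable pair $(\rho,U)$ with $\rho\ge0$ is an \emph{entropy
solution} of \eqref{NS} with $\e=0$ and data $(\rho_0,U_0)$ if:
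\begin{enumerate}
\item[(i)] For every $T$, $\rho^2+\rho|U|^3$ is integrable on
$Q_T=(0,T)\times\T^d$, $\nabla\sqrt\rho\in L^2(Q_T)$, and
$\nabla(\rho U)=\sqrt\rho\,(\mathbb G+2U\otimes\nabla\sqrt\rho)$ for some
$\mathbb G\in L^2(Q_T)$.
\item[(ii)] The equations and the inequality
\[
E_t+\dv_{x,y}\big((E+\rho)U\big)-\Delta E+|\mathbb G|^2+4|\nabla\sqrt\rho|^2\le0
\]
hold in distributions on $[0,\infty)\times\T^d$, with the initial values
determined by $(\rho_0,U_0)$.
\end{enumerate}
\end{definition}

\section{Uniform Estimates for the Viscous Solutions}

We assume that the data are smooth, that $\rho_0^\e>0$, and that
\begin{equation}\label{H}
\sup_y\int_\T W_{s_0}(\rho_0^\e,U_0^\e)\,dx\le C_0,\qquad
\inf_y\int_\T\rho_0^\e\,dx\ge c_0,
\end{equation}
with $s_0,C_0,c_0>0$ independent of $\e$. We first check that the
solutions exist.

\begin{lemma}\label{FP}
Let $f>0$ be a smooth solution of $f_t+\operatorname{Div}(fb)=Pf$ on a
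torus, where $P$ is a constant coefficient elliptic operator of pure
second order and $|b|\le B$ on $[t_0,t]$. Then
\[
-\log\min f(t)\le-\log\min f(t_0)+C_P\big(1+B^2(t-t_0)\big).
\]
\end{lemma}

\begin{proof}
Let $f_1$ be the solution equal to $1$ at time $t_0$. Duhamel's formula
gives $\sup|f_1-1|\le CB\sqrt{t-t_0}\,\sup|f_1|$, so $f_1\ge\frac12$ while
$B^2(t-t_0)$ is below a constant depending on $P$. By comparison,
$f\ge f_1\min f(t_0)$. Now iterate.
\end{proof}

\begin{lemma}\label{exist}
Problem \eqref{NS}--\eqref{ID} has a unique global smooth solution with
$\rho>0$.
\end{lemma}

\begin{proof}
The system is semilinear parabolic in $(\rho,\rho U)$, so the local
solution continues as long as $\ell$ and $U$ stay bounded. By
\eqref{prim} and Young's inequality,
$\LL(\ell+|U|^2)\le C_\e(1+|U|^2)$. Let $B$ be the maximum of $|U|$ over
an interval $[t_0,t]$ of existence. The maximum principle and Lemma
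\ref{FP} bound both $\ell+|U|^2$ and $-\ell$ there by
$C(t_0)+C_\e(t-t_0)(1+B^2)$. Adding the two bounds controls $B$, and then
$|\ell|$, whenever $t-t_0\le1/(4C_\e)$. This length is independent of
$t_0$.
\end{proof}

From now on $T$ is fixed. Constants may depend on $T,d,s_0,C_0,c_0$, but
not on $\e$. We omit the index $\e$ in this section.

\subsection{Estimate I: Energy and Gaussian Moments}

\begin{lemma}\label{EI}
There is $a>0$ such that
\[
\sup_{t\le T}\int_{\T^d}\rho e^{a|v|^2}
+\int_{Q_T}\rho\big(\Gamma(\ell)+\Gamma(u)+e^{a|v|^2}\Gamma(v)\big)\le C.
\]
Moreover,
\begin{equation}\label{initial}
\int_{\T^d}\rho|v|^2(t)\le\int_{\T^d}\rho_0^\e|v_0^\e|^2+Ct.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\rho(\Gamma(\ell)+\Gamma(u))$ follows from \eqref{energy}.
If $D^2\phi\ge\sigma(v)I\ge0$, the Cauchy--Schwarz inequality for the
form $D^2\phi$ gives
$S_\phi\le\frac12\Delta_v\phi-\frac12\sigma\Gamma(v)$.
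Taking $\phi=|v|^2$ proves \eqref{initial}. Next take
$\phi=e^{a(t)|v|^2}$ with $a(t)=s_0/(1+2s_0t)$. Then
$\phi_t+\frac12\Delta_v\phi=(d-1)a(t)\phi$ and $\sigma=2a(t)\phi$.
Integrating \eqref{phi} and using Gronwall's inequality proves the claim
with $a=a(T)$.
\end{proof}

\subsection{Estimate II: Exponential Entropies}

\begin{lemma}\label{EII}
There is $s>0$ such that $\sup_{t\le T}\int_{\T^d}W_s\le C$.
\end{lemma}

\begin{proof}
Let $\beta(t)=\pm\beta_1e^{-t/a}$, where $\beta_1\in(0,\frac12]$ is so
small that $\eta_{\pm\beta_1}\le W_{s_0}$. Then $k^2\le1$ and
$\alpha\le\frac13$. Direct computation and Young's inequality give
\[
\beta\,\partial_\beta g=(1+\alpha)g+\alpha\log\eta,\qquad
a\eta|v|^2\le\eta g_++\rho e^{a|v|^2}.
\]
Hence, by \eqref{etaineq}, $\eta=\eta_{\beta(t)}$ satisfies
\[
a\frac d{dt}\int\eta\le\int\Big(\rho e^{a|v|^2}+\eta g_+
-(1+\alpha)\eta g-\alpha\eta\log\eta\Big)
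\le\int\big(\rho e^{a|v|^2}+\rho+1\big).
\]
Here we used $\eta g_-\le\rho/e$ and $-\eta\log\eta\le1/e$. Lemma
\ref{EI} and \eqref{W2} finish the proof.
\end{proof}

\subsection{Estimate III: Bounds on Every Line}

\begin{lemma}\label{EIII}
There are $s,c>0$ such that, for all $t\le T$ and all $y$,
\begin{equation}\label{line}
\int_\T W_s\,dx\le C,\qquad \int_\T\rho\,dx\ge c.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\int W_s\,dx$ is bounded in $L^\infty_tL^p_y$ for some
$s\le s_0$ and $p\le d$. Let $N(t,y)$ be the $x$-integral of $\eta_\beta$,
$\eta_{-\beta}$ or $\rho e^{b|v|^2}$. If $\beta,b>0$ are small, then
$N(0,\cdot)$ is bounded, and \eqref{etaineq}, \eqref{phi} and \eqref{W1}
give
\[
N_t-\Delta N\le\dv H_1+H_2,\qquad |H_1|+|H_2|\le C\int W_s\,dx.
\]
Put $1/\tilde p=1/p-1/d$. The operators $e^{t\Delta}$ and
$\nabla e^{t\Delta}$ map $L^p(\T^{d-1})$ to $L^{\tilde p}(\T^{d-1})$ with
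norm at most $Ct^{-\frac12-\frac{d-1}{2d}}$, which is integrable in $t$.
So $N$ is bounded in $L^\infty_tL^{\tilde p}_y$. By \eqref{W2}, the same
holds for $\int W_{\tilde s}\,dx$ with some $\tilde s>0$. Starting from
Lemma \ref{EII}, we reach $p=\infty$ in $d$ steps.

Now let $N=\int\rho\,dx$. Then $N_t+\dv(N\mathbf b)=\Delta N$ with
$\mathbf b=N^{-1}\int\rho v\,dx$, and Jensen's inequality gives
$s|\mathbf b|^2\le C-\log N$. If $X$ is the maximum of $(-\log N)_+$ over
$[t_0,t]\times\T^{d-1}$, Lemma \ref{FP} yields
\[
X\le\max(-\log N(t_0))_++C+C(t-t_0)(1+X).
\]
This bounds $X$ on successive intervals of a fixed length.
\end{proof}

For $|\beta|$ small, the Cauchy--Schwarz inequality, Lemma \ref{EI},
\eqref{W1} and \eqref{line} imply
\begin{equation}\label{Rbound}
\|\mathcal R\|_{L^1(Q_T)}
+\int_0^T\!\!\int\Big(\int_\T\Gamma(\eta_\beta)^{1/2}dx\Big)^2dy\,dt\le C.
\end{equation}

\subsection{Estimate IV: Higher Integrability}

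\begin{lemma}\label{EIV}
There is $s>0$ such that $\int_{Q_T}\rho^{2+s}\le C$.
\end{lemma}

\begin{proof}
We use an interaction functional of Varadhan's type (cf.\ \cite{GoP}).
Let $S$ be the bounded periodic function with mean zero and derivative
$\delta_0-1$. For a small $\beta>0$ put
\[
J(t)=\iiint S(x-x')\,\eta_\beta(t,x,y)\,\eta_{-\beta}(t,x',y)\,dx\,dx'dy.
\]
This is bounded by \eqref{line}. We differentiate it using \eqref{eta}.
The fluxes contribute
\[
\int_{\T^d}(q_\beta\eta_{-\beta}-\eta_\beta q_{-\beta})+O(1)
=2\beta\int_{\T^d}\rho^{2+2\alpha}+O(1).
\]
After integration by parts, the terms with $L$ contribute
\[
-2\iiint S(x-x')\big(\e\,\partial_x\eta_\beta(x)\,\partial_{x'}\eta_{-\beta}(x')
+\nabla\eta_\beta(x)\cdot\nabla\eta_{-\beta}(x')\big).
\]
This expression and the terms with $\mathcal R$ are bounded in $L^1(0,T)$
by \eqref{Rbound} and \eqref{line}. Integration in time proves the lemma.
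\end{proof}

We fix $s\in(0,a]$ for which both Lemma \ref{EIII} and Lemma \ref{EIV} hold.

\section{$H^{-1}$--Compactness of the Entropy Dissipation Measures}

By Young's inequality there is $\kappa>0$ such that
\begin{equation}\label{growth}
(\rho+\rho^{2+\kappa})e^{\kappa|u|}
=o\big(1+\rho^{2+s}+\rho e^{s|u|}\big)\quad\text{as }|(\ell,u)|\to\infty.
\end{equation}
Choose $p>2$ and $I=(-\beta_0,\beta_0)$, with $p-2$ and $\beta_0$ small,
so that for $\beta\in I$ the bound \eqref{Rbound} holds and both
$(1+|u|)^p\eta_\beta^p$ and $(1+|u|)^4\eta_\beta^4\rho^{-2}$ are at most a
multiple of the left side of \eqref{growth}. By Section 3 and H\"older's
inequality,
\begin{equation}\label{Lp}
\|(\eta_\beta^\e,q_\beta^\e)\|_{L^p(Q_T)}
+\|(\nabla\eta_\beta^\e,\nabla q_\beta^\e,
\sqrt\e\,\partial_x\eta_\beta^\e)\|_{L^{4/3}(Q_T)}\le C.
\end{equation}
Let $[f]_\delta$ denote the mollification of $f$ in $y$ at scale $\delta$.

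\begin{proposition}\label{H-1}
For fixed $\beta\in I$, $\delta>0$ and $y$, and any sequence $\e\to0$, the
distributions
$\partial_t[\eta^\e_\beta]_\delta+\partial_x[q^\e_\beta]_\delta$ are
precompact in $H^{-1}_{loc}((0,T)\times\T)$.
\end{proposition}

\begin{proof}
By \eqref{eta} they equal
$[\mathcal R^\e+\Delta\eta_\beta^\e]_\delta+\e\partial_x^2[\eta_\beta^\e]_\delta$.
The first term is bounded in $L^1_{t,x}$, and the second tends to zero in
$W^{-1,4/3}$. So the sum is precompact in $W^{-1,4/3}_{loc}$. It is also
bounded in $W^{-1,p}$ with $p>2$, and interpolation gives the claim.
\end{proof}

\section{Compensated Compactness and Measure-Valued Solutions}

Along a subsequence, $(\ell^\e,u^\e)$ generates a Young measure
$\nu=\nu_{t,x,y}$ on $\R^2$ of total mass at most one. Write
$\la f\ra=\int f\,d\nu$. If $f(\ell,u)$ is continuous and bounded by a
multiple of the left side of \eqref{growth}, then Section 3 shows that
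\begin{equation}\label{YM}
f(\ell^\e,u^\e)\wto\la f\ra\quad\text{in }L^1(Q_T).
\end{equation}

\begin{proposition}\label{comm}
For almost every $(t,x,y)$ and all $\beta,\beta'\in I$,
\begin{equation}\label{TM}
(\beta-\beta')\la\eta_\beta\eta_{\beta'}\ra
=\la q_\beta\ra\la\eta_{\beta'}\ra-\la\eta_\beta\ra\la q_{\beta'}\ra.
\end{equation}
\end{proposition}

\begin{proof}
Apply the div-curl lemma \cite{Mu,Ta} for each $y$, using Proposition
\ref{H-1}, and then dominated convergence in $y$. This gives
\[
[q^\e_\beta]_\delta[\eta^\e_{\beta'}]_\delta
-[\eta^\e_\beta]_\delta[q^\e_{\beta'}]_\delta\wto
[\la q_\beta\ra]_\delta[\la\eta_{\beta'}\ra]_\delta
-[\la\eta_\beta\ra]_\delta[\la q_{\beta'}\ra]_\delta .
\]
By \eqref{Lp}, the mollification errors are $O(\delta)$ in $L^{4/3}$ and
bounded in $L^p$. They therefore tend to zero in $L^2$ uniformly in $\e$,
and the mollifications can be removed. By \eqref{YM} we obtain \eqref{TM}
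for rational $\beta,\beta'$, and then for all $\beta,\beta'$ by continuity.
\end{proof}

\section{Reduction of the Measure-Valued Solutions: Density and
Longitudinal Velocity}

We use Loewner's theorem in the following form \cite{Do}. Let $\lambda$ be
a real $C^1$ function on an open interval $I$, and suppose that the kernel
$(\lambda(\beta)-\lambda(\beta'))/(\beta-\beta')$, extended to the diagonal
by continuity, is positive semidefinite. Then there are $b\ge0$ and a
measure $\varpi\ge0$ on $\R\setminus I$, with
$\int(1+\sigma^2)^{-1}d\varpi<\infty$, such that
\begin{equation}\label{Loe}
\frac{\lambda(\beta)-\lambda(\beta')}{\beta-\beta'}
=b+\int\frac{d\varpi(\sigma)}{(\sigma-\beta)(\sigma-\beta')}.
\end{equation}

\begin{proposition}\label{red}
Let $\nu\ne0$ be a finite nonnegative measure on $\R^2$ such that
$\eta_\beta,q_\beta\in L^2(\nu)$ and \eqref{TM} holds for
$\beta,\beta'\in I$. Then $\nu$ is a Dirac measure of mass one.
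\end{proposition}

\begin{proof}
\emph{Step 1: Analytic continuation.} Put $c(\beta)=\la\eta_\beta\ra$,
$e_\beta=\eta_\beta/c(\beta)$ and $\lambda(\beta)=\la q_\beta\ra/c(\beta)$.
These are smooth in $\beta\in I$, and \eqref{TM} reads
\[
\la e_\beta e_{\beta'}\ra=\frac{\lambda(\beta)-\lambda(\beta')}{\beta-\beta'}.
\]
The left side is a Gram kernel, so \eqref{Loe} holds. The map
\[
\beta\mapsto r_\beta=\big(\sqrt b,(\sigma-\beta)^{-1}\big)
\in\mathbb C\oplus L^2(\varpi)
\]
is holomorphic on the connected set $\Omega=(\mathbb C\setminus\R)\cup I$.
By the identity theorem, its values lie in the closed span of
$\{r_\beta:\beta\in I\}$. By \eqref{Loe}, $r_\beta\mapsto e_\beta$ extends
to a linear isometry of this span into $L^2(\nu)$. Thus $e_\beta$ extends
holomorphically to $\Omega$, with $\la e_\beta\ra=1$ and
$\|e_\beta\|_2\le C/|\operatorname{Im}\beta|$ for nonreal $|\beta|\le2$.

On any compact subset of $\R^2$, the $L^2$-valued function
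$e_\beta/\eta_\beta$ is holomorphic in $\beta\in\Omega$. It lies in the
subspace of constants for $\beta\in I$, hence for all $\beta\in\Omega$. So
$e_\beta$ is a multiple of $\eta_\beta$, and the multiple is nonzero
because $\la e_\beta\ra=1$. Consequently $\eta_\beta\in L^2(\nu)$ and
$c(\beta):=\la\eta_\beta\ra\neq0$ for all nonreal $\beta$, and
\begin{equation}\label{RH}
\|\eta_\beta\|_2\le\frac{C\,|c(\beta)|}{|\operatorname{Im}\beta|}
\qquad(|\beta|\le2).
\end{equation}

\emph{Step 2: The support is bounded.} With $w=\ell+u$ and $z=\ell-u$,
\[
\eta_\beta=e^{\tau w+\zeta z},\qquad \tau=\frac1{2(1-\beta)},\qquad
\zeta=\frac1{2(1+\beta)}=\frac{\tau}{4\tau-1}.
\]
Take $\tau=\pm j(1+i)$ with $j$ real and large. Then $\zeta\to\frac14$ and
$|\operatorname{Im}\beta|=1/(4j)$. We may also exchange the roles of $\tau$
and $\zeta$. The set of real $(a_1,a_2)$ with
$\la e^{a_1w+a_2z}\ra<\infty$ is convex and contains all the resulting
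points $(\operatorname{Re}\tau,\operatorname{Re}\zeta)$, so it is $\R^2$.

For $X=e^{\pm w}$, H\"older's inequality and \eqref{RH} now give
\[
\|X^j\|_{3/2}\le C\|\eta_\beta\|_2\le Cj\|\eta_\beta\|_1\le Cj\|X^j\|_{6/5},
\]
that is, $\|X\|_{3j/2}\le(Cj)^{1/j}\|X\|_{6j/5}$. We iterate along a
geometric sequence of $j$ with ratio $5/4$. The product of the constants
converges, so $X\in L^\infty(\nu)$. Thus $w$ is bounded on the support of
$\nu$, and by symmetry so is $z$.

\emph{Step 3: The support is a point.} As a function of $\tau$, $c$ is
holomorphic on $\{|\tau|>1\}$ and $|c|\le Ce^{C|\tau|}$. It has no zeros
there, by Step 1 for nonreal $\tau$ and by positivity for real $\tau$. Hence
$c=\tau^Ne^{f(\tau)}$ with $N\in\mathbb Z$, $f$ holomorphic and
$\operatorname{Re}f\le C|\tau|$. The Borel--Carath\'eodory inequality,
applied to the entire part of the Laurent series of $f$, gives
$f=A\tau+O(1)$ at infinity. So $\tau^{-1}\log c$ has the same limit
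$\operatorname{Re}A$ as $\tau\to+\infty$ and as $\tau\to-\infty$. These
limits are the maximum and the minimum of $w$ on the support. Therefore $w$
is constant there, and likewise $z$. Finally, \eqref{TM} shows that the
mass of $\nu$ equals its square.
\end{proof}

At almost every point, $\nu$ is therefore zero or a unit Dirac mass.
Applying \eqref{YM} to $\rho,m,\rho^2,m^2$, we conclude that
\begin{equation}\label{strong}
\rho^\e\to\rho,\qquad m^\e\to m=\rho u\qquad\text{in }L^2(Q_T).
\end{equation}

\section{Reduction of the Measure-Valued Solutions: Transverse Velocity}

We now assume in addition that
\begin{equation}\label{conv0}
(\rho_0^\e,\rho_0^\e U_0^\e)\to(\rho_0,\rho_0U_0)\quad\text{in }L^1(\T^d).
\end{equation}
Let $\pi$ be the Young measure of $v^\e$ along a further subsequence, and
write $\bar\phi=\int\phi\,d\pi$. By \eqref{line} and \eqref{strong}, $\pi$
is a probability measure a.e.\ on $\{\rho>0\}$, and
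$\rho^\e\phi(v^\e)\wto\rho\bar\phi$ in $L^1$ for continuous $\phi$ of
polynomial growth. We set $\bar\phi=0$ on $\{\rho=0\}$. Call $\phi$
\emph{admissible} if it is smooth and constant outside a compact set.

\begin{lemma}\label{grad}
There is $\xi\in L^2(Q_T;\rho)$ with $\nabla\rho=\rho\xi$. For admissible
$\phi$ there is $G_\phi$ with $\int_{Q_T}\rho|G_\phi|^2\le C\sup|D\phi|^2$
such that
\[
\rho^\e\nabla\phi(v^\e)\wto\rho G_\phi\ \text{ in }L^1,\qquad
\nabla(\rho\bar\phi)=\rho(G_\phi+\bar\phi\,\xi).
\]
\end{lemma}

\begin{proof}
We have $\sqrt{\rho^\e}\to\sqrt\rho$ in $L^4$ and
$\nabla\sqrt{\rho^\e}\wto\nabla\sqrt\rho$ in $L^2$, which gives $\xi$.
Since $\sqrt{\rho^\e}\nabla v^\e$ is bounded in $L^2$, every weak limit
point of $\rho^\e\nabla\phi(v^\e)$ has the form $\rho G_\phi$ with the
stated bound. The functions $f^\e=\sqrt{\rho^\e}\phi(v^\e)$ and their
$y$-gradients are bounded in $L^2$. Integration by parts therefore shows
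that $f^\e\nabla(\sqrt{\rho^\e}-\sqrt\rho)\to0$ in distributions, so
$\phi(v^\e)\nabla\rho^\e\wto\bar\phi\nabla\rho$. This proves the formula,
which in turn identifies the limit point.
\end{proof}

For $x,x'\in\R$ let
\[
\mu(t,x,x',y)=\int_x^{x'}\rho,\qquad j(t,x,x',y)=\int_x^{x'}\rho\bar v.
\]
In this section a prime denotes evaluation at $(t,x',y)$. The limit of the
mass equation gives
\begin{equation}\label{mu}
\mu_t=m-m'+\dv(\nabla\mu-j).
\end{equation}
Let $\rho_r,m_r,\mu_r,j_r$ be obtained by mollifying $(\rho,m,\rho\bar v)$
in $(t,x,y)$ at scale $r$. They also satisfy \eqref{mu}. Fix an even
$K\in C_c^\infty(-1,1)$ with $K\ge0$ and $\int K=1$, and set
\[
K_h=h^{-1}K(\cdot/h),\qquad \omega=K_h(\mu_r).
\]
For $h<c$, \eqref{line} implies $|x-x'|\le1$ on the support of $\omega$.

Fix $0\le\theta\in C_c^\infty(0,T)$. The symbol $\iint$ denotes integration
over $(t,x,y)\in Q_T$ and $x'\in\R$. By periodicity the roles of $x$ and
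$x'$ can be exchanged. We place the solution with viscosity $\e$ at $x$,
and the solution with viscosity $\e'$ at $x'$. The symbol $\Lim$ denotes
the successive limits $\e\to0$, $\e'\to0$, $r\to0$, $h\to0$.

\begin{lemma}\label{kernel}
{\rm(i)} Given $h$, if $r$ is small and then $\e,\e'$ are small, we have
$\int_\R\omega\rho^\e dx\le2$ and $\int_\R\omega\rho^{\e'}dx'\le2$ on the
support of $\theta$.

{\rm(ii)} Write $\{b\}=\mu^{-1}\int_x^{x'}\rho b$. Suppose that two of the
functions $f_1,f_2,b_1,b_2$ are bounded and the other two lie in
$L^2(Q_T;\rho)$. Then, for $\chi\in C_c(\R)$,
\[
\lim_{h\to0}\iint\frac\theta h\,\chi\Big(\frac\mu h\Big)
\rho\rho'f_1f_2'\{b_1\}\{b_2\}
=\int_\R\chi\ \int_{Q_T}\theta\rho f_1f_2b_1b_2.
\]
\end{lemma}

\begin{proof}
(i) For a smooth periodic $\varphi(x)$, the function
$\int\varphi\rho^\e dx$ solves a heat equation in $(t,y)$. By
\eqref{line}, the source is a bounded function plus the divergence of a
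bounded field. So the function is uniformly H\"older continuous away from
$t=0$. By the $L^{1+s}_x$ bound in \eqref{line}, $\int_x^{x'}\rho^\e$ is
also equicontinuous in $(x,x')$. It thus converges to $\mu$ locally
uniformly for $t>0$, and $\mu$ is continuous. Hence, as $\e'\to0$ and then
$r\to0$, $\int\omega\rho^{\e'}dx'$ converges uniformly to
$\int K_h(\mu)\mu_{x'}dx'=1$. The other integral is treated in the same way.

(ii) For fixed $(t,y)$, use the mass variable $M=\int_0^x\rho$. Then
$\rho\rho'dx\,dx'=dM\,d\mu$, $f_2'=f_2(M+\mu)$ and
$\{b\}=\int_0^1b(M+\sigma\mu)\,d\sigma$. Continuity of translations in
$L^2$ gives the limit for almost every $(t,y)$. A multiple of the product
of the two $L^2(\rho\,dx)$ norms is an integrable majorant.
\end{proof}

Let $\phi,\psi$ be admissible. Let $(A,F)$ be the pair in \eqref{phi} for
$\phi$ and the first solution, and $(B,\tilde F)$ the pair for $\psi$ and
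the second. Testing the two equations with $\theta\omega B$ and
$\theta\omega A$ gives
\begin{equation}\label{double}
-\iint\theta_t\,\omega AB=\mathcal T+
\iint\theta\omega\rho^\e\rho^{\e'}
\big(S^\e_\phi\,\psi(v^{\e'})+\phi(v^\e)S^{\e'}_\psi\big),
\end{equation}
where
\begin{align*}
\mathcal T=\iint\theta\Big(&AB\,\big(\omega_t+u^\e\omega_x+u^{\e'}\omega_{x'}
+\e\omega_{xx}+\e'\omega_{x'x'}\big)\\
&+(F-\nabla A)\cdot\nabla(\omega B)+(\tilde F-\nabla B)\cdot\nabla(\omega A)\Big).
\end{align*}
The next lemma shows that $u$ and $\nabla\rho$ drop out of $\mathcal T$ in
the limit.

\begin{lemma}\label{product}
With $P_\phi=\overline{\phi v+D\phi}-\bar\phi\,\bar v$,
\[
\Lim\mathcal T=\int_{Q_T}\theta\rho\,
\big(P_\phi\cdot G_\psi+P_\psi\cdot G_\phi-2G_\phi\cdot G_\psi\big).
\]
\end{lemma}

\begin{proof}
The quantities $A,u^\e A,F,\nabla A$ converge weakly in $L^1$. By Lemma
\ref{EI} and \eqref{line}, they are bounded in $L^2_{t,y}L^1_x$, so they
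also converge when tested with functions in $L^2_{t,y}L^\infty_x$. Since
$\omega$ is smooth, we may let $\e\to0$ and then $\e'\to0$, replacing each
factor by its weak limit. We keep the same letters for the limits.

Denote derivatives of $K_h$ by dots. By \eqref{mu},
\[
\omega_t+u\omega_x+u'\omega_{x'}=\dot K_h(\mu_r)
\big((m_r-u\rho_r)-(m_r-u\rho_r)'+\dv(\nabla\mu_r-j_r)\big).
\]
As $r\to0$, $A(m_r-u\rho_r)=\bar\phi\,(\rho m_r-m\rho_r)\to0$ in $L^1$,
while $B\in L^\infty_{t,y}L^1_{x'}$. So the first term contributes nothing,
and by symmetry neither does the second. We integrate the third by parts.
Locally in $(x,x')$, $\mu_r\to\mu$ uniformly and
$(\nabla\mu_r,j_r)\to(\nabla\mu,j)$ in $L^2_{t,y}C_{x,x'}$, because
$\nabla\rho$ and $\rho\bar v$ lie in $L^2_{t,y}L^1_x$. The limit as $r\to0$
is therefore $\mathcal T_1+\mathcal T_2+\mathcal T_3$, where
\begin{align*}
\mathcal T_1&=-\iint\theta\big(\dot K_h(\mu)(B\nabla A+A\nabla B)
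+\ddot K_h(\mu)AB\nabla\mu\big)\cdot(\nabla\mu-j),\\
\mathcal T_2&=\iint\theta\,(F-\nabla A)\cdot
\big(\dot K_h(\mu)B\nabla\mu+K_h(\mu)\nabla B\big),
\end{align*}
and $\mathcal T_3$ is symmetric to $\mathcal T_2$.

Now $\nabla\mu=\mu\{\xi\}$ and $j=\mu\{\bar v\}$, while
$\int\sigma\dot K\,d\sigma=-1$ and $\int\sigma^2\ddot K\,d\sigma=2$. Lemmas
\ref{grad} and \ref{kernel}(ii) give, as $h\to0$,
\begin{align*}
\mathcal T_1&\to\int\theta\rho\,(\bar\psi G_\phi+\bar\phi G_\psi)\cdot(\xi-\bar v),\\
\mathcal T_2&\to\int\theta\rho\,
\big(\overline{\phi v+D\phi}-G_\phi-\bar\phi\,\xi\big)\cdot G_\psi ,
\end{align*}
and the symmetric limit for $\mathcal T_3$. The terms containing $\xi$
cancel in the sum.
\end{proof}

\begin{proposition}\label{redv}
The measure $\pi$ is a Dirac mass almost everywhere on $\{\rho>0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: A weighted distance.} Let $R\ge1$ be an integer. Constants
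below do not depend on $R$. Choose a smooth compactly supported map $T_R$
with $T_R(v)=v$ for $|v|\le R$, and with $|T_R|\le2R$, $|DT_R|\le C$ and
$|D^2T_R|\le C/R$. Set
\[
V=T_R(v),\quad V'=T_R(v'),\quad Z=V-V',\quad
\Phi(v,v')=|Z|^2\Big(1+\frac{|V'|^2}{64R^2}\Big),
\]
and
\[
I_R(t)=\int_{\T^d}\rho\int\Phi\,d(\pi\otimes\pi),\qquad
D(t)=\int_{\T^d}\rho\,\overline{|v-\bar v|^2}.
\]
Then
\begin{equation}\label{compare}
2\int_{\T^d}\rho\,\overline{|V-\bar V|^2}\le I_R(t)\le CD(t).
\end{equation}

The function $\Phi$ is a sum of a fixed number of products $\phi(v)\psi(v')$
of admissible functions, with $C^1$ norms at most $CR^4$. We sum
\eqref{double} over these products. By \eqref{line},
$\|\bar v-\bar V\|_{L^2(Q_T;\rho)}\le CRe^{-sR^2/2}$. So replacing
$\bar\phi\bar v$ and $\bar\psi\bar v$ by $\bar\phi\bar V$ and
$\bar\psi\bar V$ in Lemma \ref{product} costs at most
$Ce^{-sR^2/4}\|\theta\|_\infty$.

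Abbreviate $v=v^\e(t,x,y)$ and $v'=v^{\e'}(t,x',y)$. By Lemmas \ref{grad}
and \ref{kernel}(ii), the modified right side in Lemma \ref{product} equals
\begin{align*}
\Lim\iint\theta\omega\rho^\e\rho^{\e'}\Big(
&\big((v-\bar V)\phi+D\phi\big)\cdot\nabla\psi
+\big((v'-\bar V')\psi+D\psi\big)\cdot\nabla\phi\\
&-2\nabla\phi\cdot\nabla\psi\Big),
\end{align*}
where $\phi=\phi(v)$ and $\psi=\psi(v')$. Adding the terms with $S_\phi$
and $S_\psi$, we obtain
\begin{equation}\label{master}
-\int_0^T\theta_tI_R\,dt\le\limsup\iint\theta\omega\rho^\e\rho^{\e'}
(X_1+X_2-X_3)+Ce^{-sR^2/4}\|\theta\|_\infty .
\end{equation}
The upper limits are taken in the order of $\Lim$, and, with
$\partial_i=\partial_{y_i}$,
\begin{align*}
X_1&=\sum_i\Big((v-\bar V)_i\,\Phi_{v'}\cdot\partial_iv'
+(v'-\bar V')_i\,\Phi_v\cdot\partial_iv\Big),\\
X_2&=\dv\big((\Phi_v+\Phi_{v'})(v,v')\big),\\
X_3&=\sum_iD^2\Phi\big[\partial_i(v,v'),\partial_i(v,v')\big]
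+\e\Phi_{vv}[v_x,v_x]+\e'\Phi_{v'v'}[v'_{x'},v'_{x'}].
\end{align*}

\emph{Step 2: Pointwise bounds.} Put
\[
\mathcal Q=|\nabla Z|^2+\frac{|Z|^2|\nabla V'|^2}{64R^2},\qquad
H=e^{s|v|^2}(1+\Gamma(v))+e^{s|v'|^2}(1+\Gamma(v')),
\]
where each $\Gamma$ carries its own viscosity. Regard $\Phi$ as a function
of $(V,V')$. Its first derivatives are $O(|Z|)$. Since $|V'|\le2R$, its
second derivative in a direction $(b,b')$ is at least
\[
2|b-b'|^2-\frac{|Z||b-b'||b'|}{4R}+\frac{|Z|^2|b'|^2}{32R^2}
\ge|b-b'|^2+\frac{|Z|^2|b'|^2}{64R^2}.
\]
The terms of $X_3$ that contain $D^2T_R$ are bounded by
$C\mathbf 1_{|v|\ge R}\Gamma(v)+C\mathbf 1_{|v'|\ge R}\Gamma(v')$. Hence
\[
X_3\ge\mathcal Q-Ce^{-sR^2}H.
\]
Next, $|Z|(|\nabla V|+|\nabla V'|)\le CR\sqrt{\mathcal Q}$ and
$R^2|v-V|^2\le Ce^{-sR^2/2}e^{s|v|^2}$. Therefore
\[
|X_1|\le\tfrac12\mathcal Q+CR^2\big(|V-\bar V|^2+|V'-\bar V'|^2\big)
+Ce^{-sR^2/2}H.
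\]
Where $|v|,|v'|<R$, we have $\Phi_v+\Phi_{v'}=|Z|^2V'/(32R^2)$, so
$|X_2|\le C|Z|\sqrt{\mathcal Q}$. Elsewhere $1\le e^{-sR^2}H$, and, since
$D^2\Phi$ is bounded,
\[
|X_2|\le Ce^{-sR^2/2}\big(|\nabla v|^2+|\nabla v'|^2\big)+Ce^{sR^2/2}
\le Ce^{-sR^2/2}H.
\]
Altogether,
\[
X_1+X_2-X_3\le CR^2\big(|V-\bar V|^2+|V'-\bar V'|^2+|Z|^2\big)
+Ce^{-sR^2/2}H.
\]

\emph{Step 3: Conclusion.} We insert this bound in \eqref{master}. For the
first group of terms we use Lemma \ref{kernel}(ii) and \eqref{compare}. For
$H$ we use Lemmas \ref{kernel}(i) and \ref{EI}. The result is
\[
-\int\theta_tI_R\,dt\le C_1R^2\int\theta I_R\,dt
+Ce^{-sR^2/4}\|\theta\|_\infty.
\]
By Gronwall's inequality, for almost all $\tau<t$ and all $R$,
\begin{equation}\label{gron}
I_R(t)\le C\big(D(\tau)+e^{-sR^2/4}\big)e^{C_1R^2(t-\tau)}.
\end{equation}

By the equations and \eqref{conv0},
$(\rho,\rho\bar v)(\tau)\wto(\rho_0,\rho_0v_0)$ as $\tau\to0$, outside a
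null set of times. The functional $\int|n|^2/\rho$ is convex and weakly
lower semicontinuous. Also $\int\rho_0^\e|v_0^\e|^2\to\int\rho_0|v_0|^2$,
by \eqref{H} and \eqref{conv0}. So \eqref{initial} implies that
$D(\tau)\to0$ as $\tau\to0$, outside a null set.

In \eqref{gron}, let $\tau\to0$ and then $R\to\infty$. By \eqref{compare},
$D(t)=0$ for almost every $t<t_*:=s/(4C_1)$. Since $t_*$ is fixed, finitely
many further applications of \eqref{gron} give $D=0$ almost everywhere in
$(0,T)$.
\end{proof}

\section{Vanishing Viscosity Limit with Large Initial Data}

\begin{theorem}\label{main}
Let $d\ge2$. Let $(\rho_0^\e,u_0^\e,v_0^\e)$ be smooth on $\T^d$ with
$\rho_0^\e>0$. Assume that, for some $s_0,C_0,c_0>0$ independent of $\e$:
\begin{enumerate}
\item[(i)] $\displaystyle\sup_y\int_\T\rho_0^\e\big((\rho_0^\e)^{s_0}
+e^{s_0|u_0^\e|}+e^{s_0|v_0^\e|^2}\big)dx\le C_0$;
\item[(ii)] $\displaystyle\inf_y\int_\T\rho_0^\e\,dx\ge c_0$;
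\item[(iii)] $(\rho_0^\e,\rho_0^\e U_0^\e)\to(\rho_0,\rho_0U_0)$ in
$L^1(\T^d)$ as $\e\to0$.
\end{enumerate}
Then \eqref{NS}--\eqref{ID} has a unique global smooth solution with
positive density for each $\e$. Every sequence $\e\to0$ has a subsequence
along which
\[
(\rho^\e,\rho^\e U^\e)\to(\rho,\rho U)
\quad\text{a.e.\ and in }L^2((0,T)\times\T^d)\text{ for every }T>0.
\]
The limit $(\rho,U)$ is a global entropy solution of \eqref{NS} with $\e=0$
and data $(\rho_0,U_0)$, in the sense of Definition {\rm\ref{def}}.
\end{theorem}

\begin{proof}
Existence and uniqueness are given by Lemma \ref{exist}. By \eqref{strong},
Proposition \ref{redv} and a diagonal argument in $T$, there is a
subsequence with $\rho^\e\to\rho$ almost everywhere and $U^\e\to U$ almost
everywhere on $\{\rho>0\}$.

By Lemmas \ref{EIII} and \ref{EIV}, the functions
$(\rho^\e)^2(1+|U^\e|^2)$ and $\rho^\e(1+|\ell^\e|)(1+|U^\e|^3)$ are
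uniformly integrable on $Q_T$. By H\"older's inequality, their integrals
over $\{\rho=0\}$ tend to zero. Vitali's theorem gives the convergence in
$L^2$, and hence almost everywhere along a further subsequence. It also
gives convergence in $L^1$ of all densities and fluxes in \eqref{NS} and
\eqref{energy}. The initial energies converge in $L^1$ for the same reason.

We may assume that $\sqrt{\rho^\e}\nabla U^\e\wto\mathbb G$ in $L^2$. Since
$\sqrt{\rho^\e}U^\e\to\sqrt\rho\,U$ in $L^2$, the identity in Definition
\ref{def}(i) follows. The terms $\e\partial_x^2(\cdot)$ tend to zero in
distributions, and the dissipation in \eqref{energy} is weakly lower
semicontinuous. This proves Definition \ref{def}(ii).
\end{proof}

\begin{remark}
Any measurable data with $\rho_0\ge0$ that satisfy (i) and (ii) for almost
every $y$ admit such an approximation. One mollifies $(\rho_0,\rho_0U_0)$
and adds $\e$ to the density. Condition (i) is preserved up to a constant,
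because its integrand is convex in $(\rho,\rho U)$. The limit system
therefore has a global entropy solution for all these data, and in
particular for all bounded data satisfying (ii). We make no claim about its
uniqueness.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Br} H. Brenner, Navier--Stokes revisited, {\it Physica A} {\bf 349} (2005), 60--132.
\bibitem{BJ} D. Bresch and P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, {\it Ann. of Math.} {\bf 188} (2018), 577--684.
\bibitem{CaW} C. Cao and J. Wu, Global regularity for the two-dimensional anisotropic Boussinesq equations with vertical dissipation, {\it Arch. Ration. Mech. Anal.} {\bf 208} (2013), 985--1004.
\bibitem{CKV} G. Chen, M.-J. Kang, and A. Vasseur, From Navier--Stokes to BV solutions of the barotropic Euler equations, arXiv:2401.09305.
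\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow, {\it Comm. Pure Appl. Math.} {\bf 63} (2010), 1469--1504.
\bibitem{CP2} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data, {\it Comm. Math. Phys.} {\bf 338} (2015), 771--800.
\bibitem{CW} G.-Q. Chen and Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density, {\it Arch. Ration. Mech. Anal.} {\bf 243} (2022), 1699--1771.
\bibitem{DCL} X. Ding, G.-Q. Chen, and P. Luo, Convergence of the Lax--Friedrichs scheme for isentropic gas dynamics (I)--(II), {\it Acta Math. Sci.} {\bf 5} (1985); G.-Q. Chen, (III), ibid. {\bf 6} (1986), 75--120.
\bibitem{Di} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, {\it Comm. Math. Phys.} {\bf 91} (1983), 1--30.
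\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989), 511--547.
\bibitem{Do} W. F. Donoghue, {\it Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.
\bibitem{GPWY} J. Gao, L. Peng, J. Wu, and Z.-A. Yao, Global uniform regularity and vanishing vertical viscosity limit for the compressible Navier--Stokes equations in the half-space, arXiv:2605.23233.
\bibitem{GoP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, {\it Rev. Mat. Iberoam.} {\bf 29} (2013), 1477--1504.
\bibitem{GP} J.-L. Guermond and B. Popov, Viscous regularization of the Euler equations and entropy principles, {\it SIAM J. Appl. Math.} {\bf 74} (2014), 284--305.
\bibitem{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams, and K. Zumbrun, Navier--Stokes regularization of multidimensional Euler shocks, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 39} (2006), 75--175.
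\bibitem{Ha} B. Haspot, Global strong solution for the Korteweg system with quantum pressure in dimension $N\ge2$, {\it Math. Ann.} {\bf 367} (2017), 667--700.
\bibitem{HW} F. Huang and Z. Wang, Convergence of viscosity solutions for isothermal gas dynamics, {\it SIAM J. Math. Anal.} {\bf 34} (2002), 595--610.
\bibitem{HMZ} X. Huang, W. Meng, and X. Zhang, Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data, arXiv:2602.00455.
\bibitem{LBL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, {\it Comm. Partial Differential Equations} {\bf 33} (2008), 1272--1317.
\bibitem{LS} P. G. LeFloch and V. Shelukhin, Symmetries and global solvability of the isothermal gas dynamics equations, {\it Arch. Ration. Mech. Anal.} {\bf 175} (2005), 389--430.
\bibitem{LPS} P.-L. Lions, B. Perthame, and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, {\it Comm. Pure Appl. Math.} {\bf 49} (1996), 599--638.
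\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, {\it Comm. Math. Phys.} {\bf 163} (1994), 415--431.
\bibitem{Mu} F. Murat, Compacit\'e par compensation, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 5} (1978), 489--507.
\bibitem{SS} M. Schrecker and S. Schulz, Vanishing viscosity limit of the compressible Navier--Stokes equations with general pressure law, arXiv:1810.07636.
\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in {\it Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979.
\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, {\it Zh. Vychisl. Mat. Mat. Fiz.} {\bf 3} (1963), 1032--1066.
\end{thebibliography}
\end{document}
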